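\documentclass[a4paper,12pt]{scrartcl}
\usepackage[margin=2.6cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[hidelinks]{hyperref}
\setkomafont{disposition}{\normalfont\bfseries}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{deph}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\V}{\mathsf{V}}
\newcommand{\cA}{\mathsf{A}}
\newcommand{\cB}{\mathsf{B}}
\newcommand{\cC}{\mathsf{C}}
\newcommand{\cG}{\mathsf{G}}
\newcommand{\cJ}{\mathsf{J}}
\newcommand{\cK}{\mathsf{K}}
\newcommand{\cL}{\mathsf{L}}
\newcommand{\cW}{\mathsf{W}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\im}{Im}
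\DeclareMathOperator{\Lan}{Lan}

\title{Colimits that always exist are always preserved}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Albert and Kelly defined the saturation of a class $\Phi$ of weights by two conditions on a weight $\psi$: every $\Phi$-cocomplete category has $\psi$-colimits, and every $\Phi$-cocontinuous functor preserves them. Whether the first condition implies the second has remained open. We prove that it does, over any complete and cocomplete symmetric monoidal closed base. It is even enough to assume existence in those categories which also have some prescribed limits, and the functors need not preserve these limits.

Over a locally presentable base, we deduce that all such colimits are obtained by iterating the ``partial colimits'' of Perrone and Tholen. The same iteration gives a converse. For $\kappa$-small weights, $\psi$-colimits \emph{exist} in all $\Phi$-cocomplete categories with $\kappa$-small \emph{limits} if and only if they are \emph{preserved} by all $\Phi$-cocontinuous functors on categories with $\kappa$-small \emph{colimits}.

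Both implications have $\infty$-categorical versions. As an application, an $\infty$-category with countable limits, filtered colimits and geometric realizations has all sifted colimits.
\end{abstract}

\tableofcontents

\section{Introduction}

Many basic theorems of category theory say that some colimits force others to exist. For example, a category with binary coproducts and coequalizers has pushouts. The usual proofs give a recipe for the new colimit, and so they show something more: a functor which preserves the ingredients also preserves the result. One may wonder whether an existence theorem could hold ``by accident'', with no recipe behind it. This does happen if one restricts the size of the categories. A small poset with all meets has all joins, and yet a map which preserves meets need not preserve joins.

The precise question goes back to the 1988 paper of Albert and Kelly \cite{AK}. Given a class $\Phi$ of weights, its \emph{saturation} (or \emph{closure}) $\Phi^*$ consists of the weights $\psi:\cJ^\op\to\V$ such that
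\begin{itemize}
 \item[(E)] every $\Phi$-cocomplete $\V$-category has $\psi$-colimits;
 \item[(P)] every $\Phi$-cocontinuous $\V$-functor between $\Phi$-cocomplete $\V$-categories preserves $\psi$-colimits.
\end{itemize}
Their theorem says that (E) and (P) together amount to a recipe: they hold exactly when $\psi$ lies in the closure $\Phi(\cJ)$ of the representables under $\Phi$-colimits. \emph{Does (E) alone suffice?} For $\V=\mathsf{Set}$ this is known if $\psi$ is conical, and also if the weights in $\Phi$ are conical or, more generally, have nonempty values. For these cases see \cite{AK} and the account in \cite{nlab}, where the general question is recorded as open. Later treatments of saturation keep the two conditions separate \cite{KS,Rezk,AM}. Note that it is not enough to test existence in $\Phi(\cJ)$. If $\V=\mathsf{Set}$, $\Phi$ is empty and $\cJ$ is the terminal category, then $\Phi(\cJ)$ has all colimits.

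We answer the question affirmatively, for all $\V$, $\Phi$ and $\psi$ (Corollary~\ref{AKcor}). Our theorem also covers existence results whose proofs use \emph{limits}, and which therefore escape the notion of saturation. An example is the construction of sifted colimits from filtered colimits and reflexive coequalizers. This is impossible in general \cite{ARV10}, but it is possible in complete categories \cite{ARV01}, and even in categories with pullbacks \cite{Chen}. We show that any existence theorem of this kind entails a preservation theorem, for functors which need not preserve any limits (Theorem~\ref{main}).

To describe the recipe in this generality, we use an idea of Perrone and Tholen \cite{PT}. They view a presheaf as a formal colimit, and a left Kan extension as a \emph{partial evaluation} of it, in which some parts of the diagram are replaced by their colimits. They work in cocomplete categories, where the total colimit is there from the start. We apply the idea in categories where only the parts of type $\Phi$ can be evaluated. Evaluating all of these, and repeating transfinitely, one may or may not end up with a single object. Over a locally presentable base, and for sets of weights, an existence theorem holds exactly when one always does (Theorem~\ref{recipe}).

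This process also lets us go backwards, from preservation to existence. Preservation theorems are usually the easier ones, since they are stated for cocomplete categories, where auxiliary colimits can be used freely. Theorem~\ref{converse} says that auxiliary colimits in a preservation theorem can always be traded for auxiliary limits in an existence theorem. As far as we know, this equivalence is new even for ordinary categories and conical colimits.

\paragraph{Outline.}
In Section~\ref{secpower} we associate to a functor a category, its \emph{restricted power}, which has exactly the kinds of colimits that the functor preserves. We have not seen this construction before. Its closest relative is a criterion in \cite{Rezk}, whose proof is credited there to Ramzi, which expresses preservation of colimits as stability of a subcategory of a comma category.

In Section~\ref{secpartial} we iterate partial colimits, and in Section~\ref{seckan} we study Kan extensions to categories of continuous presheaves. Both sections adapt known techniques, and we give proofs in the form that we need.

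The main results are in Section~\ref{secmain}, which ends with their $\infty$-categorical versions and the application to sifted colimits.

\paragraph{Setting, notation, and conventions.}
We follow \cite{Kelly,KS}. The base $\V$ is symmetric monoidal closed, with unit $I$, and its underlying category $\V_0$ is locally small, complete and cocomplete. ``Category'' and ``functor'' mean $\V$-category and $\V$-functor. Smallness refers to a fixed inaccessible cardinal. Categories may be large, and a ``set of weights'' is a small set.

A \emph{weight} is a functor $\varphi:\cK^\op\to\V$ with $\cK$ small. We write $\varphi*E$ for weighted colimits and $\{\varphi,E\}$ for weighted limits. Given classes of weights $\Phi$ and $\Psi$, a \emph{$(\Phi,\Psi)$-category} is a category with $\Phi$-colimits and $\Psi$-limits.

Let $\cA$ be $\Phi$-cocomplete. A functor $F:\cA\to\cB$ is \emph{$\Phi$-cocontinuous} if it sends $\Phi$-colimits to colimits; nothing is assumed about $\cB$. A presheaf on $\cA$ is \emph{$\Phi$-continuous} if it sends $\Phi$-colimits to limits. Recall that $F$ preserves a given colimit if and only if all the functors
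\begin{equation}\label{test}
 \cB(F-,b):\cA\to\V^\op
\end{equation}
do. For small $\cA$ we write $\PA=[\cA^\op,\V]$, with Yoneda embedding $Y:\cA\to\PA$.

\section{The restricted power of a functor}\label{secpower}

In this section we fix a functor $F:\cA\to\cB$, where $\cB$ is complete and cocomplete. The idea is to store, next to each object $a$ of $\cA$, a large family of ``expressions for $Fa$'', and to require almost all of them to be evaluated.

\subsection{Limits and colimits in the comma category}

Let $\cG$ be the comma category $\cB/F$. Its objects are the triples $x=(a,b,f)$ with $f:b\to Fa$, and its hom-objects are the following pullbacks.
\begin{equation}\label{commahom}
\begin{tikzcd}
 \cG(x,x') \arrow[r] \arrow[d,"U"'] & \cB(b,b') \arrow[d,"f'\circ-"] \\
 \cA(a,a') \arrow[r,"F(-)\circ f"'] & \cB(b,Fa')
\end{tikzcd}
\end{equation}
Here $U:\cG\to\cA$ is the projection. It has the section $\sigma a=(a,Fa,\id)$. We call $x$ \emph{evaluated} if $f$ is invertible. By \eqref{commahom}, if $x'$ is evaluated then $U:\cG(x,x')\to\cA(a,a')$ is invertible.

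A diagram $X$ in $\cG$ is a triple $(E,H,f)$, consisting of a diagram $E$ in $\cA$, a diagram $H$ in $\cB$, and a natural transformation $f:H\Rightarrow FE$. The following computation is standard.

\begin{lemma}\label{comma}
 Let $X=(E,H,f)$ be a diagram in $\cG$, and let $\varphi$ be a weight.
 \begin{enumerate}
  \item If $a=\varphi*E$ exists, then so does $\varphi*X$. It is $(a,\varphi*H,g)$, where $g$ is the composite of $\varphi*f$ with the comparison map $\varphi*FE\to Fa$.
  \item If $a=\{\varphi,E\}$ exists, then so does $\{\varphi,X\}$. It is $(a,b,g)$, where $g:b\to Fa$ is the pullback of $\{\varphi,f\}$ along the comparison map $Fa\to\{\varphi,FE\}$.
 \end{enumerate}
 In both cases the universal (co)cone lies over the given one in $\cA$.
\end{lemma}

\begin{proof}
 Denote the proposed object by $x$, and let $x'=(a',b',f')$ be arbitrary. In the first case, the cospan defining $\cG(x,x')$ is the $\varphi$-weighted limit of the cospans defining $\cG(X-,x')$. Since limits commute with pullbacks, $\cG(x,x')\cong\{\varphi,\cG(X-,x')\}$. In the second case, pasting pullbacks gives
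 \begin{align*}
  \cG(x',x) &\cong \cA(a',a)\times_{\cB(b',Fa)}\cB(b',b) \\
  &\cong \cA(a',\{\varphi,E\})\times_{\cB(b',\{\varphi,FE\})}\cB(b',\{\varphi,H\})
  \;\cong\; \{\varphi,\cG(x',X-)\}.
 \end{align*}
 These isomorphisms are natural in $x'$, and lie over the corresponding ones for $\cA$.
\end{proof}

\subsection{Families with small support}

Fix a set $\Omega$ which is \emph{not} small, such as the set of small ordinals.

\begin{deph}
 The \emph{restricted power} of $F$ is the following category $\cW_F$.
 \begin{itemize}
  \item An object $x$ consists of an object $a$ of $\cA$ and a family $(x_s)_{s\in\Omega}$ of objects of $\cG$ with $Ux_s=a$, whose \emph{support} $\{s : x_s \text{ is not evaluated}\}$ is small.
  \item The hom-object $\cW_F(x,x')$ is the wide pullback of the maps
  $$
  U:\cG(x_s,x'_s)\to\cA(a,a'), \qquad s\in\Omega .
  $$
  \item Identities and composition are induced by those of $\cA$ and $\cG$.
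 \end{itemize}
\end{deph}

This wide pullback is large, but its legs are invertible outside the support of $x'$. So it exists in $\V$, and \emph{it can be computed over any small subset of $\Omega$ containing the support of $x'$}. Over the empty subset it is $\cA(a,a')$. Up to isomorphism one can take $x_s=\sigma a$ outside the support, so that each object is specified by a small amount of data.

We have projections $\pi:\cW_F\to\cA$ and $\pi_s:\cW_F\to\cG$, with $U\pi_s=\pi$. We also have a diagonal $\Delta:\cA\to\cW_F$, with $\pi_s\Delta=\sigma$ for all $s$.

\begin{lemma}\label{adjoints}
 The functors $\pi$ and $\pi_s$ have right adjoints, and so they preserve colimits.
\end{lemma}

\begin{proof}
 The object $\Delta a'$ has empty support, so that $\pi$ induces an isomorphism $\cW_F(x,\Delta a')\cong\cA(\pi x,a')$. Given $y\in\cG$, let $\rho_sy$ be the family which is $y$ at $s$ and $\sigma Uy$ elsewhere. Its support is contained in $\{s\}$, so that $\pi_s$ induces an isomorphism $\cW_F(x,\rho_sy)\cong\cG(\pi_sx,y)$.
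\end{proof}

\subsection{Limits and colimits in the restricted power}

\begin{prop}\label{power}
 Let $\varphi$ be a weight.
 \begin{enumerate}
  \item If $\cA$ has $\varphi$-limits, then so has $\cW_F$.
  \item $\cW_F$ has $\varphi$-colimits if and only if $\cA$ has them and $F$ preserves them.
 \end{enumerate}
\end{prop}

\begin{proof}
 Let $X$ be a small diagram in $\cW_F$. The union $S$ of the supports of its values is small.

 Suppose that $a=\{\varphi,\pi X\}$ exists, and form $x_s=\{\varphi,\pi_sX\}$ over $a$ as in Lemma~\ref{comma}. For $s\notin S$, the structure map of $x_s$ is a pullback of an isomorphism. Hence the $x_s$ form an object $x$ of $\cW_F$, with support in $S$. Their limit cones lie over the same cone in $\cA$, and so they form a cone in $\cW_F$. Computing hom-objects over $S$, and commuting the two limits, we get $\cW_F(x',x)\cong\{\varphi,\cW_F(x',X-)\}$. This proves the first statement.

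 Suppose next that $a=\varphi*\pi X$ exists and is preserved by $F$, and form $x_s=\varphi*\pi_sX$ over $a$. For $s\notin S$, the structure map of $x_s$ is a composite of two isomorphisms. Again we obtain an object $x$ and a cocone in $\cW_F$. Computing hom-objects over the support of $x'$, we get $\cW_F(x,x')\cong\{\varphi,\cW_F(X-,x')\}$.

 Conversely, suppose that $\cW_F$ has $\varphi$-colimits. Given a diagram $E$ in $\cA$, let $x=\varphi*\Delta E$. By Lemma~\ref{adjoints}, $\pi x$ is a colimit $\varphi*E$, and each $x_s$ is a colimit $\varphi*\sigma E$. By Lemma~\ref{comma}, then,
 $$
 x_s\;\cong\;\big(\varphi*E,\ \varphi*FE,\ c\big) \qquad\text{for \emph{every} } s\in\Omega,
 $$
 where $c:\varphi*FE\to F(\varphi*E)$ is the comparison map. Since $\Omega$ is not small, some $s$ lies outside the support of $x$. Therefore $c$ is invertible.
\end{proof}

\section{Iterated partial colimits}\label{secpartial}

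In this section and the next, $\kappa$ is an infinite regular cardinal, and $\V$ is \emph{locally $\kappa$-presentable as a closed category} \cite{KellyFin}. This means that $\V_0$ is locally $\kappa$-presentable, and that its $\kappa$-presentable objects include $I$ and are closed under tensor products. A weight is \emph{$\kappa$-small} if its domain has fewer than $\kappa$ objects, and its values and the hom-objects of its domain are $\kappa$-presentable. The terms \emph{$\kappa$-complete}, \emph{$\kappa$-cocomplete} and \emph{$\kappa$-continuous} refer to these weights, which up to isomorphism form a set. In $\V$, $\kappa$-small limits commute with conical $\kappa$-filtered colimits.

If $\V_0$ is locally presentable, then $\V$ satisfies this assumption for all sufficiently large $\kappa$ \cite{KL}. Moreover, any set of weights consists of $\kappa$-small ones once $\kappa$ is large enough.

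\subsection{Evaluating the parts that can be evaluated}

Let $\Phi$ be a set of $\kappa$-small weights, and let $\cA$ be small and $\Phi$-cocomplete. Let $i:\Phi(\cA)\hookrightarrow\PA$ be the closure of the representables under $\Phi$-colimits. It is essentially small, and $Y:\cA\to\Phi(\cA)$ has a left adjoint $e$, which evaluates formal colimits \cite[Section~3]{KS}. Denote the unit by $\eta_X:X\to YeX$. We will use two facts.
\begin{itemize}
 \item For $X\in\Phi(\cA)$, the functor $\PA(X,-)$ preserves $\kappa$-filtered colimits. Indeed, this holds for representables, and is inherited by $\kappa$-small colimits.
 \item A presheaf $N$ is $\Phi$-continuous if and only if $\PA(\eta_X,N):N(eX)\to\PA(X,N)$ is invertible for all $X\in\Phi(\cA)$. Indeed, for $X=\varphi*YE$ this is the comparison map $N(\varphi*E)\to\{\varphi,NE\}$. Conversely, if $N$ is $\Phi$-continuous, then the $X$ for which the map is invertible include the representables and are closed under $\Phi$-colimits, since $e$ preserves colimits.
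\end{itemize}

The following is the notion of partial colimit of \cite{PT}, with the inner level restricted from $\PA$ to $\Phi(\cA)$.

\begin{deph}
 Let $P,Q\in\PA$. We call $Q$ a \emph{$\Phi$-partial colimit} of $P$ if there is a presheaf $\Xi$ on $\Phi(\cA)$ such that $\Xi*i\cong P$ and $\Xi*Ye\cong Q$.
\end{deph}

In this situation we have a map $\Xi*\eta:P\to Q$. For every $\Phi$-continuous $N$, the map
\begin{equation}\label{invisible}
 \PA(\Xi*\eta,N)\;\cong\;\{\Xi,\PA(\eta,N)\}
\end{equation}
is invertible. In other words, $\Phi$-continuous presheaves cannot tell $P$ from $Q$.

There is a canonical choice of $\Xi$, which evaluates all the available parts at once, namely $\Xi_P=\PA(i-,P)$. Indeed, by the Yoneda lemma,
$$
 (\Xi_P*i)(a)\;\cong\;\int^{X\in\Phi(\cA)}\PA(X,P)\otimes\PA(Ya,X)\;\cong\;\PA(Ya,P)\;\cong\;Pa .
$$
We write $TP=\Xi_P*Ye$, and denote the resulting map by $t_P:P\to TP$.

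\begin{remark}
 For $\V=\mathsf{Set}$, the presheaf $P$ is the formal colimit of the projection $\cA/P\to\cA$. The left Kan extension of this diagram along $\cA/P\hookrightarrow\Phi(\cA)/P$ sends $X\to P$ to $eX$, and its formal colimit is $TP$. So each application of $T$ is a Kan extension, as in \cite{PT}.
\end{remark}

\subsection{The iteration}

Put $T^0P=P$ and $T^{\alpha+1}P=T(T^\alpha P)$, and take the colimit of the chain at limit ordinals. Let $u:P\to T^\kappa P$ be the transfinite composite. It is classical that continuous presheaves are reflective, and that the reflection has a transfinite construction \cite{KellyTrans}. We show that partial colimits provide one.

\begin{prop}\label{reflection}
 The presheaf $T^\kappa P$ is $\Phi$-continuous, and $\PA(u,N)$ is invertible for every $\Phi$-continuous $N$.
\end{prop}

\begin{proof}
 The second statement follows from \eqref{invisible} by induction.

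 For the first, let $Q$ be any presheaf. The colimit cocone of $TQ$ consists of maps $c_X:\PA(X,Q)\to\PA(YeX,TQ)$, natural in $X\in\Phi(\cA)$. We claim that both triangles below commute.
 $$
 \begin{tikzcd}[column sep=huge,row sep=large]
  \PA(YeX,Q) \arrow[r,"t_Q\circ-"] \arrow[d,"-\circ\eta_X"'] & \PA(YeX,TQ) \arrow[d,"-\circ\eta_X"] \\
  \PA(X,Q) \arrow[r,"t_Q\circ-"'] \arrow[ur,"c_X"] & \PA(X,TQ)
 \end{tikzcd}
 $$
 The lower one is the definition of $t_Q$. For the upper one, note that $Ye\eta_X=\eta_{YeX}$, because $Y$ is fully faithful. Naturality of $c$, followed by the lower triangle for $YeX$, gives
 $$
 c_X\circ\PA(\eta_X,Q)\;=\;\PA(\eta_{YeX},TQ)\circ c_{YeX}\;=\;\PA(YeX,t_Q).
 $$

 Now let $Q$ run through the $T^\alpha P$ for $\alpha<\kappa$. The vertical maps form a morphism of $\kappa$-chains, and the diagonals induce an inverse to its colimit. Since $\PA(X,-)$ and $\PA(YeX,-)$ preserve $\kappa$-filtered colimits, this colimit is $\PA(\eta_X,T^\kappa P)$.
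\end{proof}

Given a weight $\psi:\cJ^\op\to\V$ and a diagram $D:\cJ\to\cA$, we write $\im_\psi D=\psi*YD$. This is the weighted form of the \emph{image presheaf} of \cite{PT}. It satisfies
\begin{equation}\label{image}
 \PA(\im_\psi D,N)\;\cong\;\{\psi,ND\},
\end{equation}
so that maps $\im_\psi D\to Ya$ are $\psi$-weighted cocones under $D$ with tip $a$.

\begin{cor}\label{representable}
 The presheaf $T^\kappa(\im_\psi D)$ is representable if and only if $\psi*D$ exists and is preserved by every $\Phi$-cocontinuous functor out of $\cA$. In that case it is represented by $\psi*D$.
\end{cor}

\begin{proof}
 Representables are $\Phi$-continuous. So, by Proposition~\ref{reflection} and \eqref{image}, $T^\kappa(\im_\psi D)\cong Ya$ if and only if there is a cocone with tip $a$ which every $\Phi$-continuous presheaf sends to a limit cone. Using the representables and the functors \eqref{test}, this says exactly that the cocone is a colimit which all $\Phi$-cocontinuous functors preserve.
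\end{proof}

\section{Kan extensions to continuous presheaves}\label{seckan}

In this section $\cC$ is a small $\kappa$-cocomplete category, and $\cL\subseteq\mathsf{PC}$ is the full subcategory of $\kappa$-continuous presheaves. By Proposition~\ref{reflection} it is reflective, hence complete and cocomplete. It is closed in $\mathsf{PC}$ under limits and under $\kappa$-filtered colimits. The embedding $Y:\cC\to\cL$ preserves $\kappa$-small colimits, as well as all the limits that exist.

\subsection{Diagrams of presheaves}

In \cite{PT}, a diagram of small presheaves is presented by a diagram of diagrams. We need a filtered variant, which is well known for ordinary categories.

\begin{lemma}\label{rectify}
 Let $\cK$ be a small category with $\kappa$-presentable hom-objects. Every diagram $X:\cK\to\cL$ is a $\kappa$-filtered colimit of diagrams of the form $YE$, with $E:\cK\to\cC$. In particular, every object of $\cL$ is a $\kappa$-filtered colimit of representables.
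\end{lemma}

\begin{proof}
 We work in the ordinary category $[\cK,\cL]_0$, which is complete and cocomplete. The diagrams isomorphic to some $YE$ are those with representable values, and they are closed under $\kappa$-small colimits. For $k\in\cK$ and $c\in\cC$ they include the copower
 $$
 G_{k,c}\;=\;\cK(k,-)\cdot Yc\;\cong\;Y\big(\cK(k,-)\cdot c\big).
 $$
 This object represents the functor $X\mapsto\V_0(I,X(k)(c))$, and so it is $\kappa$-presentable. For $\kappa$-presentable $v\in\V$, continuity of $X(k)$ gives
 $$
 \V_0\big(I,X(k)(v\cdot c)\big)\;\cong\;\V_0\big(v,X(k)(c)\big).
 $$
 Hence the $G_{k,c}$ jointly detect isomorphisms, and form a strong generator.

 In a cocomplete category with a strong generator of $\kappa$-presentable objects, every object is a $\kappa$-filtered colimit of objects in the closure of the generator under $\kappa$-small colimits \cite[Theorems~1.11 and~1.20, with their proof]{AR}. The statement follows.
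\end{proof}

\subsection{What the Kan extension preserves}

Given $M:\cC\to\cB$ with $\cB$ cocomplete, write $\overline M=\Lan_YM:\cL\to\cB$. Explicitly, $\overline M(X)=X*M$. This functor preserves $\kappa$-filtered colimits, since these are pointwise in $\cL$, and it satisfies $\overline MY\cong M$.

\begin{lemma}\label{extend}
 Let $\varphi$ be a $\kappa$-small weight.
 \begin{enumerate}
  \item If $M$ preserves $\varphi$-colimits, then so does $\overline M$.
  \item If $\cB=\V$, $\cC$ has $\varphi$-limits and $M$ preserves them, then $\overline M$ preserves $\varphi$-limits.
 \end{enumerate}
\end{lemma}

\begin{proof}
 Consider, respectively, the comparison maps
 $$
 \varphi*\overline MX\to\overline M(\varphi*X) \qquad\text{and}\qquad \overline M\{\varphi,X\}\to\{\varphi,\overline MX\},
 $$
 which are natural in the diagram $X$. Their domains and codomains preserve $\kappa$-filtered colimits in $X$. For the second map, this uses that $\varphi$-limits commute with $\kappa$-filtered colimits in $\V$, and hence in $\cL$. The maps are invertible for $X=YE$, since both $Y$ and $M$ preserve the (co)limit of $E$. By Lemma~\ref{rectify}, they are invertible for all $X$.
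\end{proof}

\section{Existence and preservation}\label{secmain}

We now put the pieces together. The base $\V$ is again arbitrary, unless stated otherwise.

\subsection{The question of Albert and Kelly}

\begin{thm}\label{main}
 Let $\Phi$ and $\Psi$ be classes of weights, and let $\psi$ be a weight. Suppose that every $(\Phi,\Psi)$-category has $\psi$-colimits. Then every $\Phi$-cocontinuous functor whose domain is a $(\Phi,\Psi)$-category preserves $\psi$-colimits.
\end{thm}

\begin{proof}
 Let $F:\cA\to\cB$ be such a functor. By \eqref{test} we may assume that $\cB=\V^\op$, which is complete and cocomplete. By Proposition~\ref{power}, $\cW_F$ is a $(\Phi,\Psi)$-category. It therefore has $\psi$-colimits. By the same proposition, $F$ preserves $\psi$-colimits.
\end{proof}

For empty $\Psi$ this says that (E) implies (P). Combining it with the theorem of Albert and Kelly recalled in the introduction, we get the following.

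\begin{cor}\label{AKcor}
 For a class of weights $\Phi$ and a weight $\psi:\cJ^\op\to\V$, the following are equivalent.
 \begin{enumerate}
  \item Every $\Phi$-cocomplete category has $\psi$-colimits.
  \item $\psi$ lies in the saturation $\Phi^*$.
  \item $\psi$ lies in the closure of the representables in $[\cJ^\op,\V]$ under $\Phi$-colimits.
 \end{enumerate}
\end{cor}

At the other extreme, $\Psi$ can be the class of all weights. Following \cite{KS}, given a class $\Theta$, let $\Theta^+$ consist of the weights whose colimits commute in $\V$ with $\Theta$-limits, and $\Theta^-$ of those whose limits commute with $\Theta$-colimits. For such classes, limits are of no help in building new colimits.

\begin{cor}
 Let $\Phi$ be of the form $\Theta^+$ or $\Theta^-$. If every complete and $\Phi$-cocomplete category has $\psi$-colimits, then $\psi\in\Phi$.
\end{cor}

\begin{proof}
 For each $\theta:\cK^\op\to\V$ in $\Theta$, apply Theorem~\ref{main} to $\{\theta,-\}:[\cK^\op,\V]\to\V$ in the first case, and to $(\theta*-)^\op:[\cK,\V]^\op\to\V^\op$ in the second.
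\end{proof}

\subsection{Existence by partial evaluation}

The category $\cW_F$ is large. For large classes of weights this cannot be avoided: by Freyd's argument, a small ordinary category with all small coproducts is a preorder, and so it has coequalizers. For sets of weights, however, small categories are enough.

\begin{prop}\label{small}
 Let $\Phi$ and $\Psi$ be sets of weights. If every small $(\Phi,\Psi)$-category has $\psi$-colimits, then so has every $(\Phi,\Psi)$-category.
\end{prop}

\begin{proof}
 Let $\cA$ be a $(\Phi,\Psi)$-category. Call a full subcategory \emph{closed} if, up to isomorphism, it is closed in $\cA$ under $\Phi$-colimits and $\Psi$-limits. Choose a small infinite regular cardinal $\lambda$ larger than the number of objects in the domain of each weight of $\Phi\cup\Psi$. Then the union of a $\lambda$-chain of closed subcategories is closed. Moreover, by adding limits and colimits $\lambda$ times, each small set of objects can be enlarged to a small closed subcategory.

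 Suppose that $D:\cJ\to\cA$ has no $\psi$-colimit. For each cocone $h:\psi\to\cA(D-,a)$, choose an object $w_h$ at which the induced map $\cA(a,w_h)\to\{\psi,\cA(D-,w_h)\}$ is not invertible. The cocones with a given tip form a small set. So there is an increasing chain $(\cA_\alpha)_{\alpha<\lambda}$ of small closed subcategories containing the image of $D$, such that $w_h\in\cA_{\alpha+1}$ whenever the tip of $h$ lies in $\cA_\alpha$. Its union is a small $(\Phi,\Psi)$-category in which $D$ has no $\psi$-colimit.
\end{proof}

We can now show that one recipe works for all existence theorems.

\begin{thm}\label{recipe}
 Let $\V$ be locally $\kappa$-presentable as a closed category. Let $\Phi$ be a set of $\kappa$-small weights, $\Psi$ a set of weights, and $\psi:\cJ^\op\to\V$ a weight. The following are equivalent.
 \begin{enumerate}
  \item Every $(\Phi,\Psi)$-category has $\psi$-colimits.
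  \item For every small $(\Phi,\Psi)$-category $\cA$ and every $D:\cJ\to\cA$, the iterated $\Phi$-partial colimit $T^\kappa(\im_\psi D)$ is representable.
 \end{enumerate}
\end{thm}

\begin{proof}
 The first condition implies the second by Theorem~\ref{main} and Corollary~\ref{representable}. The converse follows from Corollary~\ref{representable} and Proposition~\ref{small}.
\end{proof}

Note that $T$ does not depend on $\Psi$. The limits only serve to guarantee that there are enough parts to evaluate.

\subsection{From preservation back to existence}

\begin{thm}\label{converse}
 Let $\V$ be locally $\kappa$-presentable as a closed category, let $\Phi$ be a set of $\kappa$-small weights, and let $\psi:\cJ^\op\to\V$ be $\kappa$-small. The following are equivalent.
 \begin{enumerate}
  \item\label{ek} Every $\kappa$-complete and $\Phi$-cocomplete category has $\psi$-colimits.
  \item\label{ec} Every complete and $\Phi$-cocomplete category has $\psi$-colimits.
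  \item\label{pc} Every functor between complete and cocomplete categories which preserves $\Phi$-colimits and $\kappa$-filtered colimits also preserves $\psi$-colimits.
  \item\label{pk} Every $\Phi$-cocontinuous functor with $\kappa$-cocomplete domain preserves $\psi$-colimits.
 \end{enumerate}
\end{thm}

The main step is $\ref{pk}\Rightarrow\ref{ek}$. There the iterated partial colimit plays two roles. It is the candidate for the colimit, and its Kan extension is the functor to which we apply the hypothesis.

\begin{proof}[Proof of Theorem~\ref{converse}]
 The implication $\ref{ek}\Rightarrow\ref{ec}$ is immediate, and $\ref{ec}\Rightarrow\ref{pc}$ follows from Theorem~\ref{main}.

 $\ref{pc}\Rightarrow\ref{pk}$: Let $F:\cC\to\cB$ be $\Phi$-cocontinuous, with $\cC$ $\kappa$-cocomplete, and let $D:\cJ\to\cC$. We may assume that $\cB=\V^\op$. Passing to the closure of the image of $D$ under $\kappa$-small colimits, we may also assume that $\cC$ is small. The functor $\overline F:\cL\to\V^\op$ preserves $\kappa$-filtered colimits and, by Lemma~\ref{extend}, $\Phi$-colimits. Hence it preserves $\psi$-colimits. So does $Y:\cC\to\cL$, and therefore so does $F\cong\overline FY$.

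 $\ref{pk}\Rightarrow\ref{ek}$: Let $\cA$ be $\kappa$-complete and $\Phi$-cocomplete, and let $D:\cJ\to\cA$. By Proposition~\ref{small} we may assume that $\cA$ is small. Put
 $$
 P=\im_\psi D, \qquad M=T^\kappa P, \qquad u:P\to M .
 $$
 By Corollary~\ref{representable}, it suffices to show that $M$ is representable.

 We apply Section~\ref{seckan} to $\cC=\cA^\op$. Then $\cL$ is the category of $\kappa$-continuous functors $\cA\to\V$, and we denote its Yoneda embedding by $Za=\cA(a,-)$. By Proposition~\ref{reflection}, $M:\cA^\op\to\V$ preserves $\Phi$-limits. By Lemma~\ref{extend}, so does $\overline M=\Lan_ZM:\cL\to\V$. Condition~\ref{pk}, applied to $\overline M^\op:\cL^\op\to\V^\op$, shows that $\overline M$ preserves $\psi$-limits. In particular, writing $N=\{\psi,ZD\}$, the comparison map
 $$
 \theta:\overline M(N)\longrightarrow\{\psi,MD\}\cong\PA(P,M)
 $$
 is invertible.

 By Lemma~\ref{rectify}, $N$ is a $\kappa$-filtered colimit of representables. This colimit is preserved by $\overline M$ and by $\V_0(I,-)$. Therefore the element $u:I\to\PA(P,M)$ factors as
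 \begin{equation}\label{factor}
 I\xrightarrow{\ m\ }Ma\cong\overline M(Za)\xrightarrow{\ \overline M(w)\ }\overline M(N)\xrightarrow{\ \theta\ }\PA(P,M)
 \end{equation}
 for some $a\in\cA$, some $w:Za\to N$, and some $m$.

 By the Yoneda lemma, $m$ corresponds to a map $\hat m:Ya\to M$. Composing $w$ with the limit cone of $N$ gives a cone from $Za$ to $ZD$. This is a cocone under $D$ with tip $a$, that is, a map $\hat w:P\to Ya$. Now $\theta$ is obtained by applying $\overline M$ to the limit cone, and $\overline MZ\cong M$. Hence $\theta\circ\overline M(w)$ is obtained by applying $M$ to this cocone, which means that it is $\PA(\hat w,M)$. So \eqref{factor} says that $u=\hat m\circ\hat w$.

 Since $Ya$ is $\Phi$-continuous, Proposition~\ref{reflection} gives $r:M\to Ya$ with $r\circ u=\hat w$. Then $\hat m\circ r\circ u=u$. Since $M$ is $\Phi$-continuous too, $\hat m\circ r=\id_M$. Thus $M$ is a retract of $Ya$. Finally, $\cA$ has equalizers, so its idempotents split, and $M$ is representable.
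\end{proof}

Taking $\kappa$ large enough, we obtain a statement without cardinals.

\begin{cor}
 Let $\V_0$ be locally presentable, let $\Phi$ be a set of weights, and let $\psi$ be a weight. Then $\psi$-colimits exist in every complete and $\Phi$-cocomplete category if and only if they are preserved by every $\Phi$-cocontinuous functor between cocomplete categories.
\end{cor}

\begin{eg}
 The limits cannot be omitted. Take $\V=\mathsf{Set}$ and $\kappa=\aleph_0$, with $\Phi$ for pushouts and $\psi$ for coequalizers. Condition~\ref{pk} holds by the dual of \cite[A1.2.9]{Elephant}, and the theorem recovers the fact that a finitely complete category with pushouts has coequalizers. On the other hand, a nontrivial group has pushouts, but no coequalizer of two distinct arrows.
\end{eg}

\subsection{Comparison with higher categories}

In this last part, categories are locally small $\infty$-categories, and limits and colimits are indexed by small $\infty$-categories. Numbered references are to \cite{HTT}.

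\begin{thm}\label{infty}
 Theorem~\ref{main} holds for $\infty$-categories, for arbitrary classes $\Phi$ and $\Psi$ of shapes and an arbitrary shape $\cJ$ in place of $\psi$. Theorem~\ref{converse} holds for $\infty$-categories whenever $\kappa$ is uncountable and regular, and $\cJ$ and the members of $\Phi$ are $\kappa$-small.
\end{thm}

\begin{proof}
 Replace $\V$ by the $\infty$-category of spaces, $I$ by the point, and all the given weights by terminal presheaves. We check the inputs of the two proofs.
 \begin{itemize}
  \item \emph{The restricted power.} Let $\cG=\mathrm{Fun}(\Delta^1,\cB)\times_\cB\cA$, whose mapping spaces are the homotopy pullbacks \eqref{commahom}. Let $\cW_F$ be the full subcategory of the $\Omega$-fold fiber power of $\cG$ over $\cA$ on the families with small support. Mapping spaces and diagram categories commute with limits of $\infty$-categories. So the mapping spaces of $\cW_F$ are the same wide pullbacks as before, and a (co)cone in $\cW_F$ is a family of (co)cones in $\cG$ over a fixed one in $\cA$. Section~\ref{secpower} uses only these descriptions, universal properties, and the commutation of limits with limits.

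  \item \emph{Proposition~\ref{small}.} The proof is the same, choosing one object $w_h$ for each homotopy class of cocones.

  \item \emph{The map $u:P\to M$.} The proof of Theorem~\ref{converse} uses only the universal property stated in Proposition~\ref{reflection}. The $\Phi$-continuous presheaves are the local objects for a small set of maps, so a map with this property exists by 5.5.4.15.

  \item \emph{The category $\cL$.} This is $\mathrm{Ind}_\kappa(\cC)$ (5.3.5.4), which is presentable (5.5.1.1). In spaces, $\kappa$-small limits commute with $\kappa$-filtered colimits (5.3.3.3).

  \item \emph{Lemma~\ref{rectify}.} Since $\kappa$ is uncountable, a $\kappa$-small $\cK$ has $\kappa$-small mapping spaces. So the $G_{k,c}$ have representable values. They corepresent the functors $X\mapsto X(k)(c)$, and so they are $\kappa$-compact and jointly detect equivalences. Let $\mathsf{E}$ be their closure under $\kappa$-small colimits. The functor $\mathrm{Ind}_\kappa(\mathsf{E})\to\mathrm{Fun}(\cK,\cL)$ is fully faithful (5.3.5.11) and preserves colimits (5.5.1.9). Its right adjoint is conservative, and so it is an equivalence.

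  \item \emph{Retracts.} Splitting an idempotent is a countable limit (Section~4.4.5). So, over a $\kappa$-complete $\cA$, retracts of representable presheaves are representable.
 \end{itemize}
 With these inputs, the proofs of Lemma~\ref{extend} and of Theorems~\ref{main} and~\ref{converse} apply as written, with equations between morphisms read in the homotopy category.
\end{proof}

Lurie proves that a functor on a cocomplete $\infty$-category preserves sifted colimits if it preserves filtered colimits and geometric realizations (5.5.8.17). We can turn this into an existence theorem. For ordinary categories, with reflexive coequalizers in place of realizations, Chen \cite{Chen} shows by a combinatorial argument that pullbacks suffice.

\begin{thm}
 Let $\cA$ be an $\infty$-category with countable limits, filtered colimits and geometric realizations. Then $\cA$ has all small sifted colimits. They are preserved by every functor out of $\cA$ which preserves filtered colimits and geometric realizations.
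\end{thm}

\begin{proof}
 We use the following form of partial evaluation (4.2.3.4 and 4.2.3.8--10). Suppose that a simplicial set is a directed union of simplicial subsets, and that a diagram has a colimit on each of them. Then these colimits form a directed diagram, whose colimit is that of the whole diagram.

 Take $\kappa=\aleph_1$ and $\Phi=\{\omega,\Delta^\op\}$. Every filtered $\infty$-category receives a cofinal map from a directed poset. A directed poset is the $\aleph_1$-directed union of its countable directed subposets, and each of these receives a cofinal map from $\omega$. Hence a functor as in condition~\ref{pc} of Theorem~\ref{converse} preserves all filtered colimits. By Lurie's result, it preserves sifted colimits. Theorem~\ref{infty} now shows that $\cA$ has colimits of every countable sifted shape, and that all $\Phi$-cocontinuous functors out of $\cA$ preserve them.

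 It remains to show that a sifted quasicategory $\cJ$ is a directed union of countable sifted ones. For a simplicial subset $\cK\subseteq\cJ$ and vertices $x,y$ of $\cK$, put
 $$
 Q(\cK;x,y)\;=\;\cK_{x/}\times_\cK\cK_{y/}.
 $$
 This is countable if $\cK$ is, and it commutes with directed unions in $\cK$. A quasicategory is sifted exactly when it is nonempty and all of these simplicial sets are weakly contractible.

 Start with any nonempty countable $\cK_0\subseteq\cJ$. Given a countable $\cK_n$, choose a countable $\cK_{n+1}\supseteq\cK_n$ in $\cJ$ such that
 \begin{itemize}
  \item each inner horn of $\cK_n$ has a filler in $\cK_{n+1}$;
  \item for all vertices $x,y$ of $\cK_n$, the map $|Q(\cK_n;x,y)|\to|Q(\cK_{n+1};x,y)|$ extends to the cone on its domain (the cone on the empty space being a point).
 \end{itemize}
 The second condition can be met because $|Q(\cJ;x,y)|$ is contractible, and a map from a countable CW complex lands in a countable subcomplex. The union of the $\cK_n$ is a countable sifted quasicategory containing $\cK_0$. Hence the countable sifted simplicial subsets of $\cJ$ which are quasicategories form a directed family with union $\cJ$.
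\end{proof}

\end{document}
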